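\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\ve}[1]{\varepsilon^{(#1)}}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{On the Forney Indices and the Distance of\\ Convolutional Codes with Cyclic Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cyclic convolutional codes are left ideals in a skew-polynomial ring defined by an
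automorphism~$\sigma$. Gluesing-Luerssen and Langfeld determined the Forney indices of
the minimal codes and of their orthogonal sums, and they asked for the general case.
We answer this question for every finite field~$\F_q$, every length~$n$ coprime to~$q$, and
every~$\sigma$. In fact, we characterize the support and the Forney indices of a cyclic
code jointly with the Forney indices of its dual, and we construct a code for all admissible
data. We also show that for all parameters $(n,k,\delta)$ and all sufficiently
large $q\equiv1\pmod n$ there is a cyclic code that is strongly MDS and has a
maximum distance profile.
\end{abstract}

\section{Introduction}

Cyclicity is the standard source of block codes with controlled parameters. For
convolutional codes the obvious analogue gives nothing new, since a code that is invariant
under the cyclic shift has complexity zero. Piret~\cite{Pi76} and Roos~\cite{Ro79}, who
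proved this, proposed a twisted notion instead. A code of length~$n$ over $\F=\F_q$ is called
$\sigma$-cyclic if it is a left ideal in $A[z;\sigma]$, where $\sigma$ is an automorphism of
$A=\F[x]/\langle x^n-1\rangle$. The structure theory of these codes is due to
Gluesing-Luerssen and Schmale~\cite{GS04}. Two lines of work have grown out of it.

The first line asks which algebraic parameters occur. The automorphism permutes the
primitive idempotents of~$A$. Each code is supported on a set of these idempotents,
and a Forney index is attached to each member of the set. Gluesing-Luerssen and
Langfeld~\cite[Thm.~3.8]{GL03} proved that a single idempotent can carry any index provided
it is moved by~$\sigma$. They extended this to supports that meet each cycle of the
permutation at most once~\cite[Cor.~4.3]{GL03}. For the other supports they found two
restrictions and asked whether there are more. Gluesing-Luerssen and Tsang~\cite{GT08} took up
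the case $n\mid q-1$, mainly for a single cycle. They reduced the existence of codes with
given Forney indices to a ``modified rook problem''. They solved that problem in special cases,
among them rank $k\le(n+1)/2$, and conjectured that it is always solvable. Neither paper
prescribes the indices of the dual code. Without cyclic structure, De Ter\'an, Dopico, Mackey,
and Van Dooren~\cite{DDMV16} showed that the indices of a code and of its dual are
constrained only by having the same sum.

The second line concerns the distance. Cyclic MDS codes with parameters $(n,1,\delta)$,
$\delta<n$, were constructed in~\cite{GL06}. The Reed--Solomon convolutional codes
of~\cite{GS06} are cyclic and have parameters $(n,k,km)$ with $k(m+1)\le n$. Their distance is
$(m+1)(n-k+1)$, which lies $(k-1)m$ below the generalized Singleton bound. Without cyclic
structure, MDS codes exist for all parameters~\cite{RS99}. Hutchinson~\cite{Hu08} proved
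the conjecture of~\cite{GRS06} that they can even be chosen strongly MDS and with a maximum
distance profile. We know of no earlier existence result for cyclic MDS codes that covers all
parameters.

We advance both lines. To a $\sigma$-cyclic code we attach its \emph{type}, which records its
support, its Forney indices, and the Forney indices of its dual. Theorem~\ref{T-main}
determines all types, for all coprime $n,q$ and all~$\sigma$. It contains the
existence theorems of~\cite{GL03} and answers the question raised there. Combined with a
theorem of M.~Hall~\cite{Ha52}, of which the rook problem is an instance, it shows that for
$n\mid q-1$ \emph{every} pair of index lists allowed by~\cite{DDMV16} is realized by a
cyclic code and its dual. This is stronger than the existence statement conjectured
in~\cite{GT08}. Theorem~\ref{T-MDS} then shows that the optimal codes of~\cite{Hu08} can be
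found among the cyclic codes, for all parameters and all large $q\equiv1\pmod n$.

The paper is organized as follows. Section~2 describes cyclic codes by periodic
spaces of sequences and introduces the type. Section~3 constructs codes of every
admissible type. Section~4 deals with the distance, and Section~5 lists what remains open.

We close the introduction with the notions from coding theory that will be used. A
\emph{code} of length~$n$ is a direct summand $\cC$ of $\F[z]^n$. Thus
$\cC=\im G=\{uG\mid u\in\F[z]^k\}$ for a right invertible matrix $G\in\F[z]^{k\times n}$.
The largest degree $\delta=\delta(G)$ of a $k$-minor of~$G$ is the \emph{complexity}, and
$(n,k,\delta)$ are the \emph{parameters} of~$\cC$. One can choose~$G$ such that its row degrees
$\nu_1,\dots,\nu_k$ add up to~$\delta$. These are the \emph{Forney indices}. By~\cite{Fo75},
\begin{equation}\label{e-h}
  h_\cC(t):=\dim_\F\{v\in\cC\mid\deg v\le t\}=\sum_{i=1}^k\max\{0,\,t+1-\nu_i\}
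  \qquad(t\ge0),
\end{equation}
so the function $h_\cC$ determines the list of Forney indices. The \emph{dual}
$\cC^\perp=\{w\in\F[z]^n\mid Gw^{\sf T}=0\}$ is a code with parameters $(n,n-k,\delta)$,
and $\cC^{\perp\perp}=\cC$; see again~\cite{Fo75}.

The weight of $v=\sum_tz^tv_t$ is the sum of the Hamming weights $\wt(v_t)$, and
$\dist(\cC)$ is the least weight of a nonzero codeword. The \emph{column distances} are
\[
  d^c_J(\cC)=\min\Big\{\sum_{t=0}^J\wt(v_t)\,\Big|\,v\in\cC,\ v_0\ne0\Big\}.
\]
For $0<k<n$ one has, by~\cite{GRS06} and~\cite{RS99},
\begin{equation}\label{e-bounds}
  d^c_J\le(n-k)(J+1)+1,\qquad
  d^c_J\le\dist(\cC)\le S(n,k,\delta):=(n-k)\big(\lfloor\delta/k\rfloor+1\big)+\delta+1.
\end{equation}
The code is \emph{MDS} if $\dist(\cC)=S(n,k,\delta)$. It is \emph{strongly MDS with a maximum
distance profile} if
\begin{equation}\label{e-opt}
  d^c_J=\min\{(n-k)(J+1)+1,\ S(n,k,\delta)\}\quad\text{for all }J\ge0,
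\end{equation}
that is, if every column distance is as large as~\eqref{e-bounds} permits.

\section{Cyclic Convolutional Codes}

In this section we attach a periodic permutation of~$\Z$ to each cycle of~$\sigma$ and
each $\sigma$-cyclic code. The Forney indices of the code and of its dual will be the
displacements of these permutations.

Throughout, $n$ and $q$ are coprime. Let $x^n-1=\pi_1\cdots\pi_r$ be the prime factorization
over~$\F$, and let $\ve1,\dots,\ve r$ be the corresponding primitive idempotents of~$A$. Then
$\ve lA$ is a field of degree $\deg\pi_l$ over~$\F$. Fix an $\F$-algebra automorphism~$\sigma$
of~$A$ and define the permutation $\Pi$ of $\{1,\dots,r\}$ by $\sigma(\ve l)=\ve{\Pi(l)}$.
Fixed points of~$\Pi$ count as cycles. Let
\[
  R=A[z;\sigma]\subseteq L=A[z,z^{-1};\sigma],\qquad az=z\sigma(a)\ \text{ for }a\in A .
\]
We identify $\F^n$ with~$A$ via the basis $1,x,\dots,x^{n-1}$, and we write elements of~$L$ as
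$v=\sum_tz^tv_t$ with $v_t\in A$. This identifies $R$ with $\F[z]^n$ and $L$ with
$\F[z,z^{-1}]^n$ as left modules. A code is \emph{$\sigma$-cyclic} if it is a left ideal of~$R$.

The \emph{components} of $g\in R$ are $g^{(l)}=\ve lg$, and its \emph{support} is
$\{l\mid g^{(l)}\ne0\}$. A component $g^{(l)}$ of degree~$d$ has the leading monomial
$z^d\sigma^d(\ve l)$. One calls $g$ \emph{reduced} if no nonzero term of a component is right
divisible by the leading monomial of another component. We need the following result
of~\cite{GS04}; see also~\cite[Thm.~2.8]{GL03}.

\begin{theo}\label{T-gen}
Every $\sigma$-cyclic code equals $Rg$ for a reduced polynomial~$g$, which is unique up to
left multiplication by units of~$A$. Each nonzero component of~$g$ has a nonzero constant term.
\end{theo}

We call $g$ the \emph{generator polynomial} and its support the \emph{support of the code}.

For each cycle $\Gamma$ of~$\Pi$ choose $l_\Gamma\in\Gamma$ and put
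\[
  o=|\Gamma|,\qquad e=\ve{l_\Gamma},\qquad K=eA,\qquad\kappa=\dim_\F K,\qquad V=eL .
\]
These symbols get a subscript~$\Gamma$ when several cycles are involved. Every $v\in V$ is
uniquely of the form
\[
  v=\sum_{i\in\Z}v[i]\,z^i=\sum_{i\in\Z}z^i\sigma^i(v[i]),\qquad v[i]\in K,
\]
so $V$ is the $K$-space of finitely supported sequences. For $W\subseteq V$ let $W_{[a,b]}$
consist of the elements supported in $[a,b]$, and let $W^\perp\subseteq V$ be the orthogonal space
with respect to $v\cdot w=\sum_iv[i]w[i]$. Left multiplication by $z^o$ shifts a sequence by~$o$
places and applies the automorphism $\sigma^{-o}$ of~$K$ to its entries. We call a
$K$-subspace $W$ \emph{periodic} if $z^oW=W$, and \emph{closed} if $W^{\perp\perp}=W$. If $W$ is
periodic, then so is $W^\perp$. For a code $\cC$ put $\hat\cC=\F[z,z^{-1}]\,\cC$.

\begin{lemma}\label{L-corr}
The map $\cC\mapsto(e_\Gamma\hat\cC)_\Gamma$ is a bijection from the $\sigma$-cyclic codes onto
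the families $(W_\Gamma)_\Gamma$ of closed periodic subspaces $W_\Gamma\subseteq V_\Gamma$.
Moreover,
\begin{equation}\label{e-hW}
  h_\cC(t)=\sum_\Gamma\kappa_\Gamma\sum_{j=0}^{o_\Gamma-1}\dim_{K_\Gamma}(W_\Gamma)_{[j,j+t]},
\end{equation}
and the same formula holds with $\cC^\perp$ and $W_\Gamma^\perp$ in place of $\cC$ and $W_\Gamma$.
\end{lemma}

\begin{proof}
Since $z^{-j}eL=\sigma^j(e)L$, we have
$L=\bigoplus_\Gamma\bigoplus_{j=0}^{o_\Gamma-1}z^{-j}V_\Gamma$. If $X$ is a left ideal of~$L$, then
$W_\Gamma=e_\Gamma X$ is periodic and
\begin{equation}\label{e-X}
  X=\bigoplus_\Gamma\bigoplus_{j=0}^{o_\Gamma-1}z^{-j}W_\Gamma .
\end{equation}
Conversely, for any periodic subspaces $W_\Gamma$ the right hand side is stable under $z^{\pm1}$
and~$A$, so it is a left ideal. Left multiplication by an idempotent creates no new powers of~$z$.
Hence the right hand side of~\eqref{e-hW} is the $\F$-dimension of the space of elements
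of~$X$ that involve only $z^0,\dots,z^t$.

The trace form of~$A$ over~$\F$ is nondegenerate and $\sigma$-invariant. Let $B\in GL_n(\F)$ be its
Gram matrix. Put $(v|w)=\sum_t\Tr(v_tw_t)$ for $v,w\in L$, and denote orthogonal spaces for this
form by $X^\circ$. In vector notation $(v|w)$ is the constant term of $v(z)Bw(z^{-1})^{\sf T}$.
So for an $\F[z,z^{-1}]$-submodule~$X$,
\[
  X^\circ=\{w\mid v(z)Bw(z^{-1})^{\sf T}=0\text{ for all }v\in X\},
\]
and $L/X^\circ$ is torsion-free. For a code $\cC$ this shows that
$w(z)\mapsto z^tw(z^{-1})B$ maps $\hat\cC^\circ$ onto $\widehat{\cC^\perp}$, and that
$\hat\cC^{\circ\circ}=\hat\cC$. Also $\hat\cC\cap R=\cC$, because $R/\cC$ is torsion-free.
Conversely, if a left ideal satisfies $X=X^{\circ\circ}$, then $R/(X\cap R)$ is torsion-free, so
$\cC=X\cap R$ is a $\sigma$-cyclic code with $\hat\cC=X$. Thus the $\sigma$-cyclic codes correspond
to the left ideals with $X=X^{\circ\circ}$.

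The coefficient $v_t$ of an element of $\ve lL$ lies in $\sigma^t(\ve l)A$. Hence the summands
$z^{-j}V_\Gamma$ of~$L$ are mutually orthogonal. For $v,w\in V$ we have
$(z^{-j}v|z^{-j}w)=\Tr_{K/\F}(v\cdot w)$. Since the $W_\Gamma$ are $K_\Gamma$-spaces, it follows that
$X^\circ$ is the left ideal belonging to $(W_\Gamma^\perp)_\Gamma$. This proves the bijection.
The dimension count above, applied to $\hat\cC$ and to $\hat\cC^\circ$, gives the two formulas.
\end{proof}

Next we use the minimal span bases known from trellis theory, see~\cite{KS95}. The
\emph{span} of a nonzero $v\in V$ is the smallest interval $[a,b]$ containing its support. We say
that $v$ \emph{starts} at~$a$ and \emph{ends} at~$b$, and that the span has \emph{length} $b-a$. A
\emph{span basis} of a subspace $W$ is a $K$-basis whose members have pairwise different starts and
pairwise different ends.

\begin{lemma}\label{L-span}
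\begin{enumerate}
\item[(a)] Every subspace $W\subseteq V$ has a span basis. The set of spans of its members depends
only on~$W$; we call them the spans of~$W$.
\item[(b)] Let $\cC$ correspond to $(W_\Gamma)_\Gamma$. The Forney indices of~$\cC$ are the lengths of
the spans of the spaces $W_\Gamma$, where spans are taken modulo translation by $o_\Gamma$ and each is
counted $\kappa_\Gamma$ times. The same holds for $\cC^\perp$ and $W_\Gamma^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $a$ at which some element of~$W$ starts, choose such an element $b_a$ with the smallest
possible end. If $b_a$ and $b_{a'}$ had the same end and $a<a'$, we could shorten $b_a$ by subtracting a
multiple of $b_{a'}$. So the ends are different. If $w\in W$ starts at~$a$, then $w$ ends no earlier than
$b_a$, and subtracting a multiple of $b_a$ shortens~$w$. By induction the $b_a$ generate~$W$, and they are
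clearly independent.

A nontrivial combination of members of a span basis starts at the least start involved and ends at the
greatest end involved. Hence $\dim W_{[a,b]}$ is the number of members with span contained in $[a,b]$.
These numbers determine the spans.

(b) By (a), the set of spans of a periodic space is invariant under translation by~$o$. The translates
of a span of length~$\nu$ contribute $\max\{0,t+1-\nu\}$ to $\sum_{j=0}^{o-1}\dim W_{[j,j+t]}$. Now compare
\eqref{e-hW} with~\eqref{e-h}.
\end{proof}

The spans of $W$ and of $W^\perp$ fit together to a permutation. The following notion is a periodic
variant, with unbounded displacements, of the decorated permutations that index positroid
strata~\cite{Po06,KLS13}.

\begin{defi}\label{D-pattern}
A \emph{pattern} of period~$o$ is a pair $(I,\varphi)$, where $I\subseteq\Z$ satisfies $I+o=I$ and
$\varphi:\Z\to\Z$ is a bijection with $\varphi(a+o)=\varphi(a)+o$, such that
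\[
  \varphi(a)\ge a\ \text{ for }a\in I,\qquad\varphi(a)\le a\ \text{ for }a\notin I,\qquad
  \sum_{a=0}^{o-1}\big(\varphi(a)-a\big)=0 .
\]
\end{defi}

\begin{prop}\label{P-pattern}
For each closed periodic $W\subseteq V$ there is a unique pattern $(I,\varphi)$ of period~$o$ such that
the spans of~$W$ are the intervals $[a,\varphi(a)]$, $a\in I$, and the spans of $W^\perp$ are the
intervals $[\varphi(a),a]$, $a\notin I$.
\end{prop}

\begin{proof}
Let $W$ and $W^\perp$ have $k$ and $k'$ spans modulo translation by~$o$. Apply Lemma~\ref{L-span}(b) to
the code that has the space $W$ at~$\Gamma$ and zero at all other cycles. At those cycles the orthogonal
space is the whole space, whose spans are the single points. The ranks of the code and its dual add up
to~$n$, so $k+k'=o$. Their complexities agree, so the $k$ lengths and the $k'$ lengths have the same sum.

If $v$ starts where $w$ ends, then $v\cdot w\ne0$. So the starts of $W$ are disjoint from the ends of
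$W^\perp$, and the ends of~$W$ are disjoint from the starts of $W^\perp$. Since $k+k'=o$, both pairs of
sets are complementary in~$\Z$. Let $I$ be the set of starts of~$W$. Let $\varphi$ send the start of each
span of~$W$ to its end, and the end of each span of $W^\perp$ to its start. This is a pattern, and it is
the only possible choice.
\end{proof}

\begin{defi}\label{D-type}
Let $\cC$ be a $\sigma$-cyclic code and let $(I_\Gamma,\varphi_\Gamma)$ be the pattern of $W_\Gamma$.
The \emph{type} of $\cC$ is the pair $(T,d)$, with $T\subseteq\{1,\dots,r\}$ and $d\in\Z^r$, defined as
follows. If $l=\Pi^a(l_\Gamma)$, then $d_l=\varphi_\Gamma(a)-a$, and $l\in T$ if and only if $a\in I_\Gamma$.
\end{defi}

Replacing $l_\Gamma$ by $\Pi^j(l_\Gamma)$ replaces $W_\Gamma$ by $z^{-j}W_\Gamma$ and moves all spans
by~$-j$. So the type does not depend on the choice of $l_\Gamma$. It extends the data studied
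in~\cite{GL03}:

\begin{prop}\label{P-type}
Let $\cC$ have type $(T,d)$ and generator polynomial~$g$.
\begin{enumerate}
\item[(a)] The Forney indices of $\cC$ are the numbers $d_l$, $l\in T$, and those of $\cC^\perp$ are the
numbers $-d_l$, $l\notin T$. Each is counted $\deg\pi_l$ times.
\item[(b)] $T$ is the support of~$g$, and $d_l=\deg g^{(l)}$ for $l\in T$.
\end{enumerate}
\end{prop}

\begin{proof}
Part~(a) restates Lemma~\ref{L-span}(b). For~(b), fix $\Gamma$ and consider the elements $z^ag^{(l)}$,
where $a\in\Z$ and $l=\Pi^a(l_\Gamma)$ lies in the support of~$g$. They generate $W=eLg$ over~$K$, because
$eL\ve l$ is the sum of the spaces $Kz^a$ with $\Pi^a(l_\Gamma)=l$. By Theorem~\ref{T-gen}, the span of
$z^ag^{(l)}$ is $[a,a+\deg g^{(l)}]$. Suppose two of these elements had the same end~$b$. They would come
from different components, and the leading coefficients of both components would lie in $\sigma^b(e)A$.
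Then one leading term would be right divisible by the other leading monomial, although $g$ is reduced.
So these elements form a span basis of~$W$.
\end{proof}

\section{Cyclic Codes with Prescribed Forney Indices}

We now show that every pattern occurs. The idea is to shorten one span of $W$ and one span of
$W^\perp$ simultaneously. It is modeled on the bridge decomposition of positroid cells~\cite{ABC16}.

\begin{lemma}\label{L-constr}
Let $(I,\varphi)$ be a pattern of period $o=|\Gamma|$. Then there are bases $(b_c)_{c\in\Z}$ and
$(b'_c)_{c\in\Z}$ of~$V$ such that
\begin{enumerate}
\item[(1)] $b_c\cdot b'_{c'}$ equals $1$ if $c=c'$ and $0$ otherwise, and $z^ob_c=b_{c+o}$;
\item[(2)] $b_c$ has span $[c,\varphi(c)]$ for $c\in I$, and $b'_c$ has span $[\varphi(c),c]$ for $c\notin I$.
\end{enumerate}
Consequently, $(I,\varphi)$ is the pattern of a closed periodic subspace of~$V$.
\end{lemma}

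\begin{proof}
We use induction on $\Delta=\sum_{c\in I,\,0\le c<o}(\varphi(c)-c)$. If $\Delta=0$, then $\varphi$ is the
identity and we take $b_c=b'_c=ez^c$.

Let $\Delta>0$, and let $P$ be the set of integers moved by~$\varphi$. It is the disjoint union of
$\varphi(P\cap I)$ and $\varphi(P\setminus I)$. Both sets are invariant under translation by~$o$, and both
are nonempty because the displacements have sum zero. Hence there are consecutive elements $i<i'$ of~$P$
with
\[
  i=\varphi(a),\ a\in P\setminus I,\qquad i'=\varphi(a'),\ a'\in P\cap I .
\]
We have $i\not\equiv i'\pmod o$, and therefore $i'<i+o$. Since $a>i$ and $a'<i'$ lie in~$P$, we even have
$a\ge i'$ and $a'\le i$. Let $\tilde\varphi$ be $\varphi$ followed by the exchange of $i+mo$ and $i'+mo$ for all
$m\in\Z$. Then $\tilde\varphi(a)=i'\le a$ and $\tilde\varphi(a')=i\ge a'$, and the sum of the displacements is
unchanged. So $(I,\tilde\varphi)$ is a pattern, and its value of~$\Delta$ is smaller by $i'-i$. Let
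$\tilde b_c,\tilde b'_c$ be bases for this pattern.

Define $K$-linear maps $E,E'$ on~$V$ by
\[
  E(v)=v+\sum_{m\in\Z}v[i+mo]\,z^{i'+mo},\qquad E'(w)=w-\sum_{m\in\Z}w[i'+mo]\,z^{i+mo}.
\]
They commute with left multiplication by $z^o$. As $i\not\equiv i'$, they are bijective and satisfy
$E(v)\cdot E'(w)=v\cdot w$. So $b_c=E(\tilde b_c)$ and $b'_c=E'(\tilde b'_c)$ are bases with property~(1).

Let $c\in I$. The map $E$ can change $\tilde b_c$ only at positions $i'+mo$ with
$c\le i+mo\le\tilde\varphi(c)$. In particular $b_c$ starts at~$c$. If $c=a'+mo$, then $\tilde b_c$ ends at
$i+mo$, so $b_c$ ends at $i'+mo=\varphi(c)$. Otherwise $\tilde\varphi(c)=\varphi(c)$ is congruent to neither
$i$ nor~$i'$, and there are two cases.
\begin{itemize}
\item If $\varphi(c)=c$, then $\tilde b_c$ is a multiple of $ez^c$ and is fixed by~$E$.
\item If $\varphi(c)\ne c$, then $\varphi(c)\in P$ lies in none of the intervals $[i+mo,i'+mo]$. So
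$i+mo\le\varphi(c)$ implies $i'+mo<\varphi(c)$, and the end is not affected.
\end{itemize}

For $c\notin I$ the argument is the mirror image. The map $E'$ can change $\tilde b'_c$ only at positions
$i+mo$ with $\tilde\varphi(c)\le i'+mo\le c$, so the end remains~$c$. If $c=a+mo$, the start moves from $i'+mo$
to $i+mo=\varphi(c)$. Otherwise the start is not affected, by the same two cases. This proves~(2).

Finally, let $W$ be generated by the $b_c$ with $c\in I$. By~(1), $W$ is periodic, $W^\perp$ is generated by the
$b'_c$ with $c\notin I$, and $W^{\perp\perp}=W$. By~(2), these generators form span bases.
\end{proof}

The map $E$ is right multiplication by $1+z^{i'-i}\sigma^{i'}(e)$, which is an elementary unit in the sense
of~\cite[Lemma~3.6]{GL03}. So the proof is an algorithm, and it needs at most $\Delta$ such units. We arrive at the
first main result.

\begin{theo}\label{T-main}
Let $n$ and $q$ be coprime and let $\sigma$ be any $\F$-algebra automorphism of~$A$. A pair $(T,d)$ with
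$T\subseteq\{1,\dots,r\}$ and $d\in\Z^r$ is the type of a $\sigma$-cyclic code if and only if
\begin{enumerate}
\item[(a)] $d_l\ge0$ for $l\in T$ and $d_l\le0$ for $l\notin T$,
\item[(b)] $l\mapsto\Pi^{d_l}(l)$ is a permutation of $\{1,\dots,r\}$,
\item[(c)] $\sum_{l\in\Gamma}d_l=0$ for every cycle $\Gamma$ of~$\Pi$.
\end{enumerate}
\end{theo}

\begin{proof}
Given $(T,d)$, define $I_\Gamma$ and $\varphi_\Gamma$ by the formulas of Definition~\ref{D-type}. The map
$\varphi_\Gamma$ commutes with translation by $o_\Gamma$, so it is bijective if and only if it permutes the residues
modulo $o_\Gamma$. Hence (a)--(c) say precisely that all $(I_\Gamma,\varphi_\Gamma)$ are patterns. Necessity is
Proposition~\ref{P-pattern}. Sufficiency follows from Lemmas~\ref{L-constr} and~\ref{L-corr}.
\end{proof}

Forgetting the dual code, we obtain the answer to the question at the end of~\cite[Sec.~4]{GL03}.

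\begin{cor}\label{C-supp}
Let $T\subseteq\{1,\dots,r\}$ and let $d_l\in\N_0$ for $l\in T$. There is a $\sigma$-cyclic code whose generator
polynomial $g$ has support~$T$ and satisfies $\deg g^{(l)}=d_l$ for all $l\in T$ if and only if
\begin{enumerate}
\item[(i)] the indices $\Pi^{d_l}(l)$, $l\in T$, are pairwise different, and
\item[(ii)] $d_l=0$ whenever the cycle containing $l$ is a subset of~$T$.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{T-main} and Proposition~\ref{P-type}(b). For sufficiency we complete the data on
each cycle $\Gamma$ to a pattern. If $\Gamma\subseteq T$, take $I=\Z$ and the identity. Otherwise the data define a set
$I\ne\Z$ and, by~(i), an injection $\varphi:I\to\Z$ with $\varphi(a+o)=\varphi(a)+o$ and $\varphi(a)\ge a$.

The sets $\Z\setminus I$ and $\Z\setminus\varphi(I)$ have the same positive number of elements per period. Extend
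$\varphi$ by an increasing bijection between them. The extension commutes with translation by~$o$ and permutes the
residues, so $\sum_{a=0}^{o-1}(\varphi(a)-a)$ is a multiple of~$o$. Moving the increasing bijection by one place changes
this sum by~$o$. We may therefore assume that the sum is zero.

It remains to show $\varphi(a)\le a$ for $a\notin I$. For $y\in\Z$ put
\[
  F(y)=\#\{a\mid a\le y<\varphi(a)\}-\#\{a\mid\varphi(a)\le y<a\}.
\]
When $y$ increases by one, each of the sets $\{a\mid a\le y\}$ and $\{a\mid\varphi(a)\le y\}$ gains exactly one element.
So $F$ is constant. By periodicity, $\sum_{y=0}^{o-1}F(y)=\sum_{a=0}^{o-1}(\varphi(a)-a)=0$, hence $F=0$. Suppose
$a\notin I$ and $\varphi(a)>a$. Then $F(a)=0$ yields some $b>a$ with $\varphi(b)\le a$. Thus $b\notin I$ and
$\varphi(b)<\varphi(a)$, although $\varphi$ is increasing on $\Z\setminus I$. This is a contradiction.
\end{proof}

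The case $|T|=1$ is \cite[Thm.~3.8]{GL03}, and \cite[Cor.~4.3]{GL03} is covered because (i) is automatic when $T$ meets each
cycle at most once. Condition~(i) and a weaker form of~(ii) are the restrictions noticed in~\cite{GL03}. For
$n\mid q-1$, the existence part of the corollary is essentially the matrix construction of~\cite{GT08}.

If the support is not prescribed, condition~(b) of Theorem~\ref{T-main} can always be met. This is a consequence of the
following theorem of M.~Hall~\cite{Ha52}: \emph{if $o$ elements of $\Z/o\Z$, not necessarily distinct, have sum zero,
then they can be arranged as $d_0,\dots,d_{o-1}$ in such a way that the residues $a+d_a$ are pairwise different.}

\begin{theo}\label{T-lists}
Two unordered lists $\nu,\nu'$ of nonnegative integers are the Forney indices of a $\sigma$-cyclic code and of its dual if
and only if there are lists $\nu_\Gamma,\nu'_\Gamma$, one pair for each cycle $\Gamma$ of~$\Pi$, such that
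\begin{enumerate}
\item[(1)] $\nu_\Gamma$ and $\nu'_\Gamma$ have equal sums and together have $|\Gamma|$ entries,
\item[(2)] $\nu$ is the union of the $\nu_\Gamma$ and $\nu'$ is the union of the $\nu'_\Gamma$, where the lists for
$\Gamma$ are taken $\kappa_\Gamma$ times.
\end{enumerate}
\end{theo}

\begin{proof}
Necessity follows from Theorem~\ref{T-main} and Proposition~\ref{P-type}(a). Conversely, the entries of $\nu_\Gamma$ and
the negatives of the entries of $\nu'_\Gamma$ are $|\Gamma|$ integers with sum zero. Use Hall's theorem to distribute them
over the indices $\Pi^a(l_\Gamma)$, and let $T$ consist of the indices that receive an entry of some $\nu_\Gamma$. The
resulting pair $(T,d)$ satisfies (a)--(c) of Theorem~\ref{T-main}.
\end{proof}

\begin{cor}\label{C-all}
Let $n\mid q-1$ and let $\Pi$ be a cycle of length~$n$. Let $0<k<n$, and let $\nu_1,\dots,\nu_k$ and
$\nu'_1,\dots,\nu'_{n-k}$ be nonnegative integers with $\sum\nu_i=\sum\nu'_j$. Then there is a $\sigma$-cyclic code with
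Forney indices $\nu_i$ whose dual has Forney indices $\nu'_j$.
\end{cor}

The hypothesis on $\Pi$ holds, for instance, if $\sigma(x)=\alpha x$ with $\alpha\in\F$ of order~$n$. In this situation
cyclicity imposes no restriction at all on the two lists.

\begin{exa}
Let $\F=\F_2$ and $n=31$. Then $x^{31}-1$ has one linear factor and six prime factors of degree~$5$.

(a) The automorphism $\sigma(x)=x^3$ permutes the six corresponding idempotents cyclically. Label them $0,\dots,5$ along the
cycle. The vector $(d_0,\dots,d_5)=(0,2,-4,4,1,-3)$ has sum zero, and the residues $a+d_a$ are $0,3,4,1,5,2$. With
$T=\{1,3,4\}$ we obtain a $\sigma$-cyclic $(31,15,35)$-code with Forney indices $1,2,4$, each five times. Its dual has the
indices $3$ and $4$ five times each and the index $0$ six times.

(b) For $\sigma(x)=x^9$ there are two cycles of length~$3$. On one of them take $I=\{0,1\}+3\Z$ and the displacements
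$(2,2,-4)$. The proof of Lemma~\ref{L-constr} reaches the identity via $(i,i')=(1,2)$, $(2,3)$, $(0,1)$, $(1,2)$. Applying the
maps $E$ and $E'$ in the reverse order gives
\[
  b_0=e(1+z+z^2),\qquad b_1=e(z+z^3),\qquad b'_2=e(z^{-2}+z^{-1}+1+z^2).
\]
So $e(1+z+z^2)$ and $\sigma(e)(1+z^2)$ generate a $\sigma$-cyclic $(31,10,20)$-code. The nonzero Forney indices of its dual are
five copies of~$4$.
\end{exa}

\section{Cyclic Codes with Optimal Distance}

The construction of the last section does not control the distance. We now exhibit a family of cyclic codes whose general
member satisfies~\eqref{e-opt}. Fix $0<k<n$ and $\delta\ge0$, assume $n\mid q-1$, and let $\alpha\in\F$ have order~$n$. Put
\[
  m=\lfloor\delta/k\rfloor,\qquad M=m+\lceil\delta/(n-k)\rceil,\qquad D=\delta+k-1,\qquad S=S(n,k,\delta).
\]
Note that $(n-k)(M+1)+1\ge S$. We use the automorphism $\sigma(x)=\alpha^kx$ and the vectors
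$\ba_i=(1,\alpha^i,\dots,\alpha^{(n-1)i})$. Given $c_0,\dots,c_D\in\F$, put $c_i=0$ for all other $i\in\Z$, and let $G$ be the
matrix with rows
\begin{equation}\label{e-G}
  G_l=\sum_{\nu\ge0}z^\nu\,c_{k(\nu+1)-l}\;\ba_{k(\nu+1)-l},\qquad l=1,\dots,k .
\end{equation}
The automorphism is taken from~\cite{GS06}, whose Reed--Solomon convolutional codes arise, up to the choice of $k$ consecutive
idempotents, for $\delta=km$ and $c_0=\dots=c_D=1$. For $k=1$ the matrix has the form
$(p(z),p(\alpha z),\dots,p(\alpha^{n-1}z))$ with a scalar polynomial~$p$, as in~\cite{Ju75,GL06}.

In $R$ we have $x\ba_i=\alpha^{-i}\ba_i$ and $xz^\nu=z^\nu\alpha^{k\nu}x$. Hence $xG_l=\alpha^{l-k}G_l$, and $\im G$ is a left
ideal. Moreover $\deg G_l\le\lfloor(\delta+l-1)/k\rfloor$, and these bounds add up to~$\delta$. So $\delta(G)\le\delta$.

Give the vector $z^sG_l$ the number $i=ks+l\ge1$, and let $(t,j)$ denote position $j\in\{0,\dots,n-1\}$ in the coefficient
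of~$z^t$. These vectors are the rows of the \emph{sliding matrix}, whose entry in row~$i$ and column $(t,j)$ is
\begin{equation}\label{e-entry}
  c_{k(t+1)-i}\;\alpha^{(k(t+1)-i)j}.
\end{equation}
Let $0\le t\le M$ and $N=k(t+1)$. Consider the minor formed by the rows $1,\dots,N$ and by distinct columns
$(t_1,j_1),\dots,(t_N,j_N)$ with $0\le t_1\le\dots\le t_N\le t$. We call this minor \emph{admissible} if
\begin{equation}\label{e-adm}
  0\le k(t_h+1)-h\le D\qquad\text{for }h=1,\dots,N .
\end{equation}

Although only $\delta+k$ coefficients are free, no admissible minor vanishes identically. To see this we substitute powers of one
variable, a device used for superregular matrices in~\cite{ANP13}. Here the lowest term is a product of Vandermonde determinants,
because $\sigma$ makes consecutive rows carry consecutive powers of~$\alpha$.

\begin{lemma}\label{L-minor}
Under the substitution $c_i=y^{i^2}$, $0\le i\le D$, every admissible minor becomes a nonzero polynomial in~$y$. It has degree at
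most $k(M+1)D^2$, and its coefficients lie in the subfield generated by~$\alpha$.
\end{lemma}

\begin{proof}
Only the nonvanishing needs proof. Put $p_h=k(t_h+1)$, so that $p_1\le\dots\le p_N$. In the Leibniz expansion, a permutation $\rho$
contributes either zero or a constant times $y^{\,\eta(\rho)}$, where
\[
  \eta(\rho)=\sum_i(p_{\rho(i)}-i)^2=\sum_i(p_i^2+i^2)-2\sum_i i\,p_{\rho(i)} .
\]
By the rearrangement inequality, $\eta(\rho)$ is minimal exactly when $p_{\rho(i)}=p_i$ for all~$i$. This means that $\rho$ preserves
each maximal interval $H\subseteq\{1,\dots,N\}$ on which $p_h$ has a constant value $p_H$. For such~$\rho$, all entries involved are
nonzero by~\eqref{e-adm}. So the coefficient of the minimal power of~$y$ is
\[
  \prod_H\det\big(\alpha^{(p_H-i)j_h}\big)_{i,h\in H}.
\]
In each factor, $i$ runs through consecutive integers and the elements $\alpha^{-j_h}$ are pairwise different. Up to nonzero
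column factors it is thus a nonzero Vandermonde determinant.
\end{proof}

\begin{lemma}\label{L-weight}
Suppose that no admissible minor vanishes at $(c_0,\dots,c_D)$. Let $0\le J\le M$ and $v=uG$, where $u\in\F[z]^k$ and $u(0)\ne0$. Then
\[
  \sum_{t=0}^J\wt(v_t)\ge\min\{(n-k)(J+1)+1,\ S\}.
\]
\end{lemma}

\begin{proof}
Call the sum $w$, and suppose that $w\le(n-k)(J+1)$ and $w\le S-1$. Let $\zeta_t$ be the number of zero entries in $v_0,\dots,v_t$. Then
$\zeta_J\ge k(J+1)$. Let $t\in\{0,\dots,J\}$ be minimal with $\zeta_t\ge k(t+1)$, and put $N=k(t+1)$. Let $(t_h,j_h)$, $h=1,\dots,N$, be the
first $N$ zero positions of~$v$ in lexicographic order. We verify~\eqref{e-adm}.

If $t_h<t$, then $h\le\zeta_{t_h}<k(t_h+1)$ by the minimality of~$t$. If $t_h=t$, then $h\le N=k(t_h+1)$. This gives the first inequality.
The second one reads $h-1\ge kt_h-\delta$. It is trivial for $t_h\le m$. For $t_h\ge m+1$ we have
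\[
  h-1\ \ge\ \zeta_{t_h-1}\ \ge\ nt_h-w\ \ge\ nt_h-(n-k)(m+1)-\delta\ \ge\ kt_h-\delta .
\]
So the chosen columns define an admissible minor, which is nonzero.

Now $v$ is a combination of the rows of the sliding matrix, and the first $k$ coefficients of this combination are the entries of $u(0)$.
By~\eqref{e-entry}, the rows $i>N$ vanish in the chosen columns. Since $v$ vanishes there too, the first $N$ coefficients are zero. This
contradicts $u(0)\ne0$.
\end{proof}

This leads to the second main result. Right invertibility of~$G$ need not be imposed, since it is forced by the distance.

\begin{theo}\label{T-MDS}
Let $0<k<n$ and $\delta\ge0$, and put $M=\lfloor\delta/k\rfloor+\lceil\delta/(n-k)\rceil$. Let $\alpha\in\F_q$ have order~$n$ and let
$\sigma(x)=\alpha^kx$. If
\[
  q>k(M+1)\,2^{n(M+1)},
\]
then there is a $\sigma$-cyclic code over $\F_q$ with parameters $(n,k,\delta)$ that is strongly MDS and has a maximum distance profile.

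Explicitly, the matrix~\eqref{e-G} with $c_i=\beta^{i^2}$, $0\le i\le\delta+k-1$, generates such a code whenever $\beta\in\F_q$ has degree
greater than $k(M+1)(\delta+k-1)^2$ over the subfield generated by~$\alpha$.
\end{theo}

\begin{proof}
There are at most $\sum_{t=0}^M\binom{n(t+1)}{k(t+1)}\le2^{n(M+1)}$ admissible minors. By Lemma~\ref{L-minor}, each is a nonzero polynomial in
$c_0,\dots,c_D$, of degree at most $k(M+1)$. Under the bound on~$q$, their product has degree less than~$q$, so it does not vanish on all of
$\F_q^{D+1}$. By the same lemma it does not vanish for $c_i=\beta^{i^2}$. In either case we may assume that Lemma~\ref{L-weight} applies.

The case $J=0$ of that lemma shows that $G(0)$ has rank~$k$. Using the Smith form, write $G=U\bar G$ with $U$ square and $\bar G$ right
invertible. Then $U(0)$ is invertible, and
\[
  \deg\det U+\delta(\bar G)=\delta(G)\le\delta .
\]
Let $\bar\cC=\im\bar G$ and let $\bar u\bar G$ be a codeword with nonzero constant term. As $U$ is invertible modulo $z^{M+1}$, there is
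$u\in\F[z]^k$ with $u(0)\ne0$ and $uG\equiv\bar u\bar G\pmod{z^{M+1}}$. So Lemma~\ref{L-weight} gives
\begin{equation}\label{e-col}
  d^c_J(\bar\cC)\ge\min\{(n-k)(J+1)+1,\ S\}\qquad\text{for }0\le J\le M .
\end{equation}
Taking $J=M$ and using~\eqref{e-bounds}, we get $S(n,k,\delta)\le S(n,k,\delta(\bar G))$. The function $S(n,k,\cdot)$ is strictly increasing.
Hence $\delta(\bar G)=\delta$ and $U$ is unimodular. Thus $\im G=\bar\cC$ is a $\sigma$-cyclic code with parameters $(n,k,\delta)$. Finally,
\eqref{e-opt} follows from \eqref{e-col}, \eqref{e-bounds}, and the monotonicity of the column distances.
\end{proof}

The congruence $q\equiv1\pmod n$ cannot be dropped from a result that covers all $k$ and~$\delta$. For $n=2$ it follows from coprimality, and
otherwise we have the following.

\begin{prop}\label{P-nec}
Let $n\ge3$. If for some $\sigma$ there is a $\sigma$-cyclic MDS code over $\F_q$ with parameters $(n,n-1,1)$, then $n\mid q-1$.
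\end{prop}

\begin{proof}
Let $(T,d)$ be the type of the code. The dual has rank and complexity one. So there is exactly one $l\notin T$, and it has $\deg\pi_l=1$ and
$d_l=-1$. By Theorem~\ref{T-main} there is exactly one $l'\in T$ with $d_{l'}\ne0$, and it lies in the cycle of~$l$. Hence $\pi_l=x-\gamma$ and
$\pi_{l'}=x-\gamma'$ with distinct $\gamma,\gamma'\in\F$. All components of the generator polynomial with index other than $l,l'$ are nonzero
constants. Therefore the code contains every element of~$A$ that vanishes at $\gamma$ and~$\gamma'$. Let $j$ be the order of $\gamma/\gamma'$, which
divides~$n$. If $j<n$, then $x^j-\gamma^j$ is a codeword of weight~$2$, whereas $S(n,n-1,1)=3$. So $j=n$, and $n\mid q-1$.
\end{proof}

\begin{exa}
For $(n,k,\delta)=(3,2,2)$ we have $D=3$, $M=3$, $S=5$, and
\[
  G=\begin{pmatrix}c_1+c_3z&\alpha c_1+c_3z&\alpha^2c_1+c_3z\\
                   c_0+c_2z&c_0+\alpha^2c_2z&c_0+\alpha c_2z\end{pmatrix}.
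\]
By Theorem~\ref{T-MDS}, over $\F_{2^{16}}$ the coefficients can be chosen such that $\im G$ is cyclic for $\sigma(x)=\alpha^2x$ and has column
distances $2,3,4,5,5,\dots$. The choice $c_0=\dots=c_3=1$ does not suffice, since the sum of the two rows then has weight~$4$ in characteristic~$2$.
\end{exa}

\section{Open Problems}

Theorem~\ref{T-main} settles which supports and Forney indices occur, but several questions on the distance remain. The field size in
Theorem~\ref{T-MDS} is exponential in $n(M+1)$, and we do not know whether cyclic MDS codes exist for all parameters over fields of polynomial size.
Moreover, that theorem uses an automorphism and a support adapted to~$k$. It would be desirable to know the largest distance of a code of a given type
for a given~$\sigma$. This is of particular interest when $n\nmid q-1$, where Proposition~\ref{P-nec} shows that the generalized Singleton bound is not
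always attained.

\end{document}
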